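# Rational and transcendental growth in central amalgams and central extensions of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii and Sakasai computed the rational growth series of $G(p_1,\dots,p_n)=\langle x_1,\dots,x_n\mid x_1^{p_1}=\dots=x_n^{p_n}\rangle$ in its standard generators. We prove rationality for every generating set contained in the union of the factors, in every amalgam over a central subgroup of finite index. We then show that some restriction on the generators is necessary: every central extension of a non-elementary hyperbolic group by $\mathbb Z$ has a generating set with transcendental growth series. This applies to $F_2\times\mathbb Z$, the braid group $B_3$, and every $G(p_1,\dots,p_n)$ except $G(2,2)$. We also reduce the Fujii–Sakasai formula to one line.

## 1. Introduction

Generating sets are finite and symmetric. The growth series of $(G,S)$ is $\mathcal S_{G,S}(t)=\sum_{g\in G}t^{|g|_S}$. The generating function of the ball sizes is $\mathcal S_{G,S}(t)/(1-t)$.

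### Previous results

Let $n\ge2$ and $2\le p_1\le\dots\le p_n$. In $G(p_1,\dots,p_n)$ put $\Sigma=\{x_1,\dots,x_n\}^{\pm1}$ and $\Delta=x_1^{p_1}$. Gill [G] proved that the growth series for $\Sigma$ is rational, and computed it for $n=2$. Fujii and Sakasai [FS] gave a formula for all $n$; see their paper for earlier special cases. Nakagawa, Tamura and Yamashita [NTY] treated $\Sigma'=\Sigma\cup\{\Delta^{\pm1}\}$.

Rationality for all generating sets is known for hyperbolic groups (by the method of Cannon [C]), virtually abelian groups [B], and the Heisenberg group [DS]. Stoll [St] showed that the higher Heisenberg groups have both rational and transcendental growth series. His nilpotent examples are described in [DS, E] as essentially the only known groups for which rationality depends on the generating set.

### New results

**Theorem 1.** *Let $G=G_1*_Z\cdots*_ZG_n$, where $Z$ is central and of finite index in every $G_i$. Then $\mathcal S_{G,S}$ is rational for every generating set $S\subset G_1\cup\dots\cup G_n$.*

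The next theorem is our main result.

**Theorem 2.** *Let $1\to\mathbb Z\to G\to Q\to1$ be a central extension with $Q$ non-elementary hyperbolic. Then $G$ has a generating set $S$ for which $\mathcal S_{G,S}$ is transcendental over $\mathbb C(t)$.*

If $Q$ is elementary, then $G$ is virtually abelian. So, by [B], a central extension of a hyperbolic group by $\mathbb Z$ has rational growth for all generating sets if and only if it is virtually abelian.

The quotient $G(p_1,\dots,p_n)/\langle\Delta\rangle=\mathbb Z/p_1*\dots*\mathbb Z/p_n$ is hyperbolic, and is elementary only for the tuple $(2,2)$. This gives the following.

**Corollary 3.** *The group $G(p_1,\dots,p_n)$ has rational growth for every generating set consisting of powers of the $x_i$. Unless it is the Klein bottle group $G(2,2)$, it also has a generating set with transcendental growth series.*

This covers $B_3=G(2,3)$ and all nontrivial torus knot groups. To my knowledge these are the first 3-manifold groups, and the first biautomatic groups, known to have both rational and irrational growth series.

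For $F_2\times\mathbb Z$, whose standard growth series is rational, we give an explicit example with a stronger conclusion.

**Theorem 4.** *Let $G=F(a,b)\times\langle z\rangle$, $S=\{a,\,b,\,b^{-1}ab,\,b^{-1}abz\}^{\pm1}$ and $q=1-4t-t^2$. Then*
$$\mathcal S_{G,S}(t)=\frac{(1+t)(1+t^2)}{(1-t)q}+\frac{2t(1+2t)}{q^2}+\frac{2t^2(1-t)}{q}\sum_{k\ge2}\frac{t^k}{q+2t^{k+1}}.$$
*This series is not D-finite: it satisfies no nontrivial linear differential equation with polynomial coefficients.*

Finally, we replace the case analysis of [FS] by a single expression.

**Theorem 5.** *Let $G=G(p_1,\dots,p_n)$, and let $(S,p)$ be $(\Sigma,p_1)$ or $(\Sigma',1)$. For $1\le r\le p$ put*
$$A_{i,r}=\sum_{\substack{a\in\mathbb Z\\ r-p_i\le 2a<r+p_i}}t^{|a|},\qquad H_r=\Big(1-n+\sum_{i=1}^n\frac1{A_{i,r}}\Big)^{-1},$$
*and put $H_{p+1}=0$. Then*
$$\mathcal S_{G,S}=2\sum_{r=1}^{p}\frac{H_r-H_{r+1}}{1-t^r}-H_1+H_1^2\sum_{i:\ p_i\text{ even}}\frac{t^{p_i/2}}{A_{i,1}^2}.$$

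The idea behind Theorems 2 and 4 is as follows. With two extra letters, a run $a^k$ can be replaced by $b(b^{-1}abz)^kb^{-1}=a^kz^k$. The longest run in a typical word of length $l$ has length of order $\log l$. This puts a logarithmic singularity into the growth series. The main work is to construct generators for which the other contributions cannot cancel it.

## 2. Central amalgams

Let $G$ and $S$ be as in Theorem 1. Let $C_i$ be the set of nontrivial cosets of $Z$ in $G_i$, put $C=\bigsqcup C_i$, and choose representatives $g_c\in c$. A sequence $(c_1,\dots,c_m)$ in $C$ is *reduced* if consecutive terms lie in different sets $C_i$. Every element of $G$ is uniquely $g_{c_1}\cdots g_{c_m}\zeta$ with $(c_1,\dots,c_m)$ reduced and $\zeta\in Z$.

The *content* $\mu\in\mathbb N^C$ of a sequence records how often each coset occurs. Let $n_\mu$ be the number of reduced sequences with content $\mu$. Splitting according to the first term gives the usual free product formula
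$$\mathcal N(y):=\sum_\mu n_\mu y^\mu=\Big(1-n+\sum_{i=1}^n\frac1{1+\sum_{c\in C_i}y_c}\Big)^{-1}.\tag{1}$$

Call a nonempty word *short* if, for some $i$, it consists of at most $[G_i:Z]$ letters, all in $G_i$.

**Lemma 6.** *The letters of any word representing $g_{c_1}\cdots g_{c_m}\zeta$ can be rearranged, without changing its value, as $u_1\cdots u_mv_1\cdots v_e$. Here $u_j$ is a short word with value in $c_j$ and no letter in $Z$, and each $v_j$ is a short word with value in $Z$.*

*Proof.* Repeatedly remove a short subword with value in $Z$ and set it aside at the right end. This is allowed because $Z$ is central. When no such subword remains, each remaining letter lies in exactly one $G_i$.

A maximal block of letters from $G_i$ now has fewer than $[G_i:Z]$ letters, by the pigeonhole principle applied to its prefixes. So it is short, and its value is not in $Z$. By uniqueness of normal forms, the blocks represent the cosets $c_1,\dots,c_m$. ∎

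### Proof of Theorem 1

We use Hilbert series, as in the work of Khovanskii and Nathanson on sumsets (see [N]). Let $M$ be the submonoid of $\mathbb N^C\times Z\times\mathbb N$ generated by the following finitely many elements:

- $(0,1,1)$;
- $(0,v,\operatorname{length}v)$, for short words $v$ with value in $Z$;
- $(\mathbf e_c,g_c^{-1}u,\operatorname{length}u)$, for short words $u$ with value in $c\in C$, where $\mathbf e_c$ is the basis vector of $c$.

For any reduced sequence $(c_1,\dots,c_m)$ of content $\mu$,
$$|g_{c_1}\cdots g_{c_m}\zeta|_S\le l\iff(\mu,\zeta,l)\in M.$$
The forward implication is Lemma 6. For the converse, concatenate the corresponding short words in the required order. Hence
$$\frac{\mathcal S_{G,S}(t)}{1-t}=\sum_\mu n_\mu b_\mu(t),\qquad b_\mu(t)=\sum_l\#\{\zeta:(\mu,\zeta,l)\in M\}\,t^l.$$

The series $\sum_\mu b_\mu(t)y^\mu$ is the multigraded Hilbert series of the finitely generated commutative algebra $\mathbb Q[M]$. By the Hilbert–Serre theorem, it is a polynomial divided by a product of factors $1-t^j$ and $1-y_ct^j$ with $j\ge1$.

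Each factor involves at most one variable $y_c$. Partial fractions therefore express the series as a finite $\mathbb Q(t)$-linear combination of products
$$\prod_{c\in C}\frac{y_c^{m_c}}{(1-\lambda_cy_c)^{m_c+1}},\qquad m_c\ge0,\quad\lambda_c\in\{0,t,t^2,\dots\}.$$
The coefficient of $y^\mu$ in this product is $\prod_c\binom{\mu_c}{m_c}\lambda_c^{\mu_c-m_c}$, read as $0$ if some $\mu_c<m_c$. Multiply by $n_\mu$ and sum over $\mu$. The sum converges $t$-adically to
$$\Big(\prod_c\frac{\partial_{y_c}^{m_c}}{m_c!}\Big)\mathcal N\,\Big|_{y=\lambda},$$
which is rational in $t$ by (1). ∎

### Proof of Theorem 5

Fix $w=x_{i_1}^{a_1}\cdots x_{i_m}^{a_m}$ with $0<a_j<p_{i_j}$ and $i_j\ne i_{j+1}$. Put $\varphi_0(k)=p|k|$ and $\varphi_j(k)=|a_j+kp_{i_j}|$ for $j\ge1$. By Lemma 6,
$$\ell(k):=|w\Delta^k|_S=\min_{k_0+\dots+k_m=k}\ \sum_{j=0}^m\varphi_j(k_j).$$

Each $\varphi_j$ is convex with integer increments. For an integer $r$ with $-p<r\le p$, let $\kappa_j(r)$ be the least minimizer of $\varphi_j(k)-rk$, and put $\kappa(r)=\sum_j\kappa_j(r)$.

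If $r<p$, the set of all minimizers of $\varphi_j(k)-rk$ is $[\kappa_j(r),\kappa_j(r+1)]$. Thus $\ell(k)-rk$ is minimal exactly on $[\kappa(r),\kappa(r+1)]$, and $\ell$ has slope $r$ there. Likewise $\ell$ has slope $p$ on $[\kappa(p),\infty)$. Moreover,
$$L_r:=\ell(\kappa(r))=\sum_j\varphi_j(\kappa_j(r)).$$
Summing geometric progressions gives
$$\sum_{k\ge\kappa(1)}t^{\ell(k)}=\sum_{r=1}^{p-1}\frac{t^{L_r}-t^{L_{r+1}}}{1-t^r}+\frac{t^{L_p}}{1-t^p}.\tag{2}$$

We have $\kappa_0(r)=0$. For $j\ge1$, we have $\kappa_j(r)=0$ if $2a_j-p_{i_j}<r$, and $\kappa_j(r)=-1$ otherwise. So for $r\ge1$, the integer $a=a_j+\kappa_j(r)p_{i_j}$ is the representative of $a_j$ modulo $p_{i_j}$ satisfying $r-p_{i_j}\le2a<r+p_{i_j}$. By (1), $\sum_wt^{L_r}=H_r$. The sum of (2) over $w$ is therefore $\sum_r(H_r-H_{r+1})/(1-t^r)$.

The automorphism inverting every $x_i$ preserves lengths and inverts $\Delta$. Hence the ranges $k\le\kappa(0)$ contribute the same total.

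It remains to add $(\kappa(1)-\kappa(0)-1)t^{L_1}$ for each $w$. This also corrects the double count when $\kappa(0)=\kappa(1)$. The difference $\kappa(1)-\kappa(0)$ is the number of $j$ with $2a_j=p_{i_j}$. Applying $y_c\partial_{y_c}$ to (1) for the corresponding cosets shows that these terms sum to
$$H_1^2\sum_{p_i\text{ even}}\frac{t^{p_i/2}}{A_{i,1}^2}-H_1.\qquad∎$$

For example, $(G(2,2,2),\Sigma)$ has $H_1=H_2=(1+t)/(1-2t)$. The formula gives $(1+t)(1-2t^2)/\big((1-t)(1-2t)^2\big)$, as in [FS].

## 3. A generating set for the hyperbolic quotient

Let $Q$ be a non-elementary hyperbolic group. Besides elementary hyperbolic geometry, we use four published results.

**(F1)** $Q$ has a maximal finite normal subgroup. If that subgroup is trivial, then $Q$ contains malnormal quasiconvex free subgroups of every finite rank. See [DGO, Theorem 2.24 and Proposition 4.33], and [Si] for quasiconvexity.

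**(F2)** In a geodesic space with $\delta$-slim triangles, a $K$-local geodesic with $K>8\delta$ lies in the $2\delta$-neighbourhood of every geodesic joining its endpoints [BH, III.H.1.13].

**(F3)** For each Cayley graph of $Q$ there is an integer $r_0\ge1$ with the following property. Given $g\in Q$, call a geodesic *$g$-avoiding* if there is no $x\in Q$ such that it passes within $r_0$ of both $x$ and $xg$. Then the set of elements joined to $1$ by a $g$-avoiding geodesic has strictly smaller exponential growth rate than $Q$. This is a case of [Y, Theorem C], which extends work of Arzhantseva and Lysenok.

**(F4)** Every class in $H^2(Q;\mathbb Z)$ is represented by a bounded cocycle [NR].

In the rest of this section, assume that $Q$ has no nontrivial finite normal subgroup. Fix a generating set $T_0$ of $Q$.

### 3.1. A retraction onto a tree

**Lemma 7.** *There is a subgroup $F\le Q$, free on four elements $a,b,c,d$, and a map $\pi$ from $Q$ to the Cayley tree $X$ of $F$, regarded as a metric tree with unit edges, with these properties. The map $\pi$ is the identity on $F$, and $\operatorname{dist}_X(\pi x,\pi y)\le\frac12$ whenever $x^{-1}y\in T_0$ or $xF=yF\ne F$.*

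*Proof.* By (F1), choose a malnormal quasiconvex subgroup $F_0$, free on $e_1,f_1,\dots,e_4,f_4$, with Cayley tree $X_0$. Let $\pi_0:Q\to F_0$ be a nearest-point map for the $T_0$-metric. We claim that there is a constant $C_0$ such that
$$\operatorname{dist}_{X_0}(\pi_0x,\pi_0y)\le C_0\quad\text{if }x^{-1}y\in T_0\text{ or }xF_0=yF_0\ne F_0.$$

By hyperbolicity and quasiconvexity, if $\pi_0x$ and $\pi_0y$ are sufficiently far apart, then a geodesic $[x,y]$ passes uniformly close to every vertex $f$ of the $X_0$-segment between them. This proves the claim in the first case.

In the second case, $[x,y]$ also stays uniformly close to $xF_0$. So each such $f$ satisfies $fu\in xF_0$ for some $u$ in a fixed finite subset of $Q\setminus F_0$. If distinct vertices $f,f'$ had the same $u$, then $1\ne f^{-1}f'\in F_0\cap uF_0u^{-1}$, contradicting malnormality. The number of vertices is therefore bounded, which proves the claim.

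Now let $a,b,c,d$ be the four words
$$e_if_i\,e_if_i^2\cdots e_if_i^N\qquad(1\le i\le4).$$
Choose $N$ so that their length $L=N(N+3)/2$ is at least $2\max(C_0,4N+4)$. The rose with four petals labelled by these words is folded in the sense of Stallings. So the words freely generate a subgroup $F$, and the universal cover of the rose is a subtree $Y\subset X_0$. It is a copy of $X$ scaled by $L$.

A reduced path of length $4N+4$ in the rose has a subpath of length $2N+2$ inside one petal. It therefore contains a subpath labelled $(e_if_i^je_i)^{\pm1}$. This label can be read in only one place in the rose, so the whole path is determined by its label.

Consequently, if $y\in F_0$ and $Y\cap yY$ contains a segment of length $4N+4$, then $y\in F$. For $y\in F_0\setminus F$, the projection of the subtree $yY\supset yF$ to $Y$ thus has diameter at most $4N+4$.

Define $\pi$ to be $\pi_0$, followed by projection to $Y$ and rescaling by $1/L$. ∎

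Put
$$s=b^{-1}ab,\qquad T_F=\{a,b,c,d,s\}^{\pm1},\qquad T=\{1\}\cup T_0\cup T_F.$$
From now on, lengths $|w|$, distances and geodesics in $Q$ refer to the Cayley graph $\Gamma$ of $(Q,T)$. Paths are edge paths, and the letter $1$ labels loops.

Call an edge *internal* if its endpoints are in $F$ and its label is in $T_F$. Call all other edges *external*. An internal edge moves $\pi$ by at most $3$, and an external edge moves it by at most $\frac12$. The internal edges form a Cayley graph of $F$. Each $c$-edge or $d$-edge separates this graph, and partitions $F$ just as it does in $X$.

Suppose a path of length $l$ joins $f,f'\in F$ and has $k$ external edges. Each maximal run of external edges has its endpoints in $F$, and can be replaced by a path in $X$ of at most half its length. Hence
$$\operatorname{dist}(f,f')\le l-k/2.\tag{3}$$
In particular, geodesics between points of $F$ use only internal edges.

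**Lemma 8.** *Let $r\ge1$ and $f,f'\in F$. Let $\gamma$ be a geodesic starting within $r$ of $f$ and ending within $r$ of $f'$. Then $\gamma$ traverses, in the direction from $f$ to $f'$, every $c$-edge or $d$-edge of the segment $[f,f']\subset X$ whose $X$-distance from both ends is at least $7r$.*

*Proof.* Extend $\gamma$ by at most $r$ edges at each end to a path from $f$ to $f'$. This path has length at most $\operatorname{dist}(f,f')+4r$. By (3) it has at most $8r$ external edges.

If $\gamma$ misses $F$, then $\operatorname{dist}_X(f,f')\le3r+4r+3r$, and there is nothing to prove. Otherwise the first and last vertices of $\gamma$ in $F$ are within $X$-distance $3r+4r$ of $f$ and $f'$, respectively. Between these vertices $\gamma$ is internal, so it crosses every $c$-edge or $d$-edge separating them. ∎

### 3.2. Cuts

Choose an integer $\delta\ge1$ such that triangles in $\Gamma$ are $\delta$-slim, and put $K=14\delta+1$. Translating Lemma 8 by $v\in Q$ gives:

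**(M1)** A geodesic passing within $2\delta$ of both $vc^{-K}$ and $vd^K$ passes through $v$.

Let $\mathcal R$ be the set of elements of $Q$ having a geodesic word that ends in $c^K$. Let $\mathcal L$ be the set of those having a geodesic word that begins with $d^K$. The word $c^Kd^K$ is geodesic, so the concatenation of two such words is a $K$-local geodesic. By (F2) and (M1):

**(M2)** If $x\in\mathcal R$ and $y\in\mathcal L$, every geodesic from $1$ to $xy$ passes through $x$.

A *cut* of $w\in Q$ is an element $x\in\mathcal R$ with $x^{-1}w\in\mathcal L$. Every geodesic from $1$ to $w$ passes through all cuts of $w$. We call $w$ *cut-free* if it has no cut. Equivalently, no geodesic word for $w$ contains $c^Kd^K$.

**Lemma 9.** *The elements having a cut are exactly the products*
$$w=u\,w_1\cdots w_m\,v,\qquad m\ge0,\quad u\in\mathcal R,\quad w_i\in\mathcal L\cap\mathcal R,\quad v\in\mathcal L,\tag{4}$$
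*with all factors cut-free. This factorization is unique. The geodesic words for $w$ are exactly the concatenations of geodesic words for its factors.*

*Proof.* Suppose $x$ and $xy$ are cuts of $w$ with $|x|<|xy|$. A geodesic from $x$ to $w$ beginning with $d^K$ passes through $xy$. A geodesic from $1$ to $xy$ ending in $c^K$ passes through $x$. If $|y|<K$, this gives $y=d^{|y|}=c^{|y|}$, which is impossible. So $y\in\mathcal L\cap\mathcal R$. Splitting $w$ at any nonempty set of cuts therefore gives a product of the form (4).

Conversely, take any product of the form (4), with factors not necessarily cut-free. Repeated use of (M2) shows that all its junctions are cuts. By the preceding paragraph, any further cut of $w$ gives a cut of one of the factors.

On the other hand, suppose a factor has a cut, so that it equals $yy'$ with $y\in\mathcal R$ and $y'\in\mathcal L$. Since $|y|,|y'|\ge K$, (M2) shows that $yy'\in\mathcal L$ implies $y\in\mathcal L$, and that $yy'\in\mathcal R$ implies $y'\in\mathcal R$. Splitting this factor thus gives a longer product of the form (4), and hence a further cut of $w$.

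So the factors are cut-free exactly when the junctions are all the cuts of $w$. This proves existence and uniqueness. The last assertion holds because all geodesics pass through all cuts. ∎

**Lemma 10.**

1. *The cut-free elements have strictly smaller exponential growth rate than $Q$.*
2. *For $k\ge1$, the word $d^Ka^kc^K$ is the only geodesic word for its value $q_k$. In particular, $q_k$ is a cut-free element of $\mathcal L\cap\mathcal R$.*

*Proof.* (1) Apply (F3) with $g=c^Jd^Ja\,d^{-J}c^{-J}$, where $J=K+7r_0$. Both $g$ and $g^{-1}$ begin with $c^Jd^J$. By Lemma 8, a geodesic passing within $r_0$ of $x$ and $xg$, in either order, contains a subpath labelled $c^Kd^K$. So geodesics representing cut-free elements are $g$-avoiding.

(2) A geodesic for $q_k$ is internal and crosses the $2K$ separating edges. Between them it spells $a^k$ in at most $k$ letters from $\{a,b,s\}^{\pm1}$. Counting the exponent sum of $a$ shows that this spelling is a positive word in $a$ and $s$. These two elements freely generate a free group, so the word is $a^k$. ∎

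Let $\lambda(w)$ be the greatest length of a factor of $w$ in Lemma 9. If $w$ is cut-free, put $\lambda(w)=|w|$.

**Lemma 11.** *There is a constant $C_1$ with the following property. Any path from $1$ to $w$ of length $|w|+j$, with $j\ge1$, can be turned into a geodesic by replacing edge-disjoint subpaths of total length at most $C_1j(j+\lambda(w))$ by geodesics with the same endpoints.*

*Proof.* Let $\gamma$ be the path. The integer $i-|\gamma(i)|$ is nondecreasing in $i$, and goes from $0$ to $j$. Delete the at most $j$ edges where it increases. This leaves at most $j+1$ geodesic segments, along each of which the distance from $1$ increases at every step.

Consider one such segment, from $y$ to $y'$. Every vertex $x$ of $\gamma$ satisfies $|x|+\operatorname{dist}(x,w)\le|w|+j$. By slimness, $x$ is within $R=j+2\delta$ of every geodesic from $1$ to $w$. Put $R'=2R+2\delta+K+1$, and let $v$ be a cut of $w$ with
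$$|y|+R'\le|v|\le|y'|-R'.\tag{5}$$

Choose a geodesic from $1$ to $w$ through $vc^{-K}$, $v$ and $vd^K$, and points $m,m'$ on it within $R$ of $y,y'$. The points $vc^{-K}$ and $vd^K$ lie between $m$ and $m'$, at distance greater than $R+2\delta$ from both. Quadrilaterals are $2\delta$-slim, so these two points are within $2\delta$ of our segment. By (M1), the segment passes through $v$.

Keep the part of the segment between the first and last cuts satisfying (5). Keep nothing if there are no such cuts. Since $|y'|\le|w|+j$ and $R'>j$, the range in (5) lies inside $(0,|w|)$. By the definition of $\lambda(w)$, at most $2R'+2\lambda(w)$ edges of the segment are discarded.

For $i\le i'$ we have $|\gamma(i')|\ge|\gamma(i)|-j$. So the kept parts of the different segments occur in increasing order of distance from $1$. Their endpoints are cuts of $w$. Joining them to each other, to $1$ and to $w$ by geodesics therefore gives a geodesic. The total length replaced is at most $j+(j+1)(2R'+2\lambda(w))$, and $R'=O(j)$. ∎

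## 4. Proof of Theorem 2

Let $z$ generate the central kernel, and write $\bar g\in Q$ for the image of $g\in G$.

### 4.1. Removing finite normal subgroups

Let $A\le G$ be the preimage of the maximal finite normal subgroup of $Q$, and put $m=[A:\langle z\rangle]$. The transfer $A\to\langle z\rangle$, $g\mapsto g^m$, is a homomorphism invariant under conjugation by $G$. Its kernel $\Phi$ is finite and normal in $G$, and $A/\Phi$ is an infinite cyclic central subgroup of $G/\Phi$. The quotient $G/A$ is non-elementary hyperbolic and has no nontrivial finite normal subgroup.

Take a generating set of $G/\Phi$ containing $1$. Passing to its full preimage in $G$ multiplies the size of every ball of positive radius by $|\Phi|$. It therefore suffices to treat $G/\Phi$. So we may assume that Section 3 applies to $Q$.

### 4.2. The generating set

By (F4), there is a section $\sigma:Q\to G$ for which $\sigma(x)z^k\mapsto k$ is a quasimorphism. Its homogenization $h:G\to\mathbb R$ is conjugation invariant and satisfies, for some $D\ge0$,
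$$h(gz)=h(g)+1,\qquad h(g^{-1})=-h(g),\qquad|h(gg')-h(g)-h(g')|\le D.$$
For $G(p_1,\dots,p_n)$ one can simply take the homomorphism $h(x_i)=1/p_i$.

Put $\eta(s^{\pm1})=D+2$, and $\eta(u)=D+1$ for all other $u\in T$. Define
$$S=\{g\in G:\ \bar g\in T,\ |h(g)|\le\eta(\bar g)\}.$$
This set is finite and symmetric, contains $1$ and $z$, and maps onto $T$. So it generates $G$, and $S^l$ is the ball of radius $l$. Also
$$|h(g)|\le(2D+2)l\qquad\text{for }g\in S^l.\tag{6}$$

Call a set $\{g,gz,\dots,gz^k\}$ an *interval*, with *bottom* $g$, *top* $gz^k$ and *width* $k$. A product of intervals is an interval: tops multiply, bottoms multiply, and widths add.

The part $S_u$ of $S$ over $u\in T$ is an interval with $h>D$ at the top and $h<-D$ at the bottom. The same is then true of every product $S_{u_1}\cdots S_{u_l}$ with $l\ge1$. All such products over a given $w\in Q$ have a common element, namely the unique lift of $w$ with $0\le h<1$.

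Consequently, for $l\ge|w|$, the part $I(w,l)$ of $S^l$ over $w$ is an interval. These intervals increase with $l$. Define
$$f(w)=\operatorname{width}I(w,|w|),\qquad e_j(w)=\operatorname{width}I(w,|w|+j)-f(w)\ge0.$$

**Lemma 12.**

1. *We have $f(w)=O(|w|)$, and $f$ is additive over the factorization of Lemma 9.*
2. *There is a constant $C_2$ such that $e_j(w)\le C_2j(j+\lambda(w))$ for all $j$ and $w$.*
3. *If $q_k$ is one of the middle factors $w_i$ of $w$, then $e_2(w)\ge k$.*

*Proof.* (1) The bound follows from (6). By Lemma 9, $I(w,|w|)$ is the product of the corresponding intervals for the factors.

(2) Write an element of $I(w,|w|+j)$ as an $S$-word of length $|w|+j$, and apply Lemma 11 to its image in $\Gamma$. Replace each affected subword by a lift of the replacing geodesic. By (6), replacing a subword of length $l$ changes its value by $z^m$ with $|m|\le(4D+4)l$. The resulting word represents an element of $I(w,|w|)$. Applying this to the top and to the bottom gives the bound.

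(3) The top of $I(w,|w|)$ is the product of the tops of the $S_u$ along some geodesic word for $w$. By Lemmas 9 and 10, this product contains the subword $\hat a^k$, where $\hat a$ is the top of $S_a$.

Choose $\hat b\in S_b$ and put $\hat s=\hat b^{-1}\hat a\hat bz$. Then $h(\hat s)=h(\hat a)+1$, so $\hat s\in S$. Replacing $\hat a^k$ by $\hat b\hat s^k\hat b^{-1}=\hat a^kz^k$ uses two extra letters and multiplies the value by $z^k$. ∎

### 4.3. The singularity

Put
$$W=\sum_{w\in Q}t^{|w|},\qquad W^*=\sum_{w\in Q}f(w)t^{|w|},\qquad E=\sum_{w\in Q}\sum_{j\ge1}e_j(w)t^{|w|+j}.$$
Counting balls fibre by fibre gives
$$\frac{\mathcal S_{G,S}(t)}{1-t}=\frac{W+W^*}{1-t}+E.\tag{7}$$
Let $\rho\in(0,1)$ be the radius of convergence of $W$.

**The first term is meromorphic at $\rho$.** Let $N,U,P,V$ be the sums of $t^{|w|}$ over the cut-free elements of $Q$, $\mathcal R$, $\mathcal L\cap\mathcal R$ and $\mathcal L$, respectively. Let a star denote the same sum weighted by $f(w)$. By Lemmas 10 and 12, all eight series converge on a disc of radius greater than $\rho$, and $U,P,V$ are nonzero. By Lemmas 9 and 12,
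$$W=N+\frac{UV}{1-P},\qquad W^*=N^*+\frac{U^*V+UV^*}{1-P}+\frac{UP^*V}{(1-P)^2}.$$
So $W$ and $W^*$ are meromorphic near $\rho$.

Since $W$ has radius exactly $\rho$ and all coefficients are nonnegative, $P(\rho)=1$. Also $P'(\rho)>0$. Thus, as $t\uparrow\rho$,
$$\varepsilon:=1-P(t)\asymp\rho-t.$$

**Upper bound for $E$.** Since $N$ converges beyond $\rho$, there is $\theta<1$ such that the cut-free elements of length at least $k$ contribute $O(\theta^k)$ to $N(t)$, uniformly for $0\le t\le\rho$. Marking one factor of length at least $k$ gives the second of the two bounds
$$\sum_{w:\ \lambda(w)\ge k}t^{|w|}=O\big(\min(\varepsilon^{-1},\ \theta^k\varepsilon^{-2})\big).$$
The first is just $W=O(\varepsilon^{-1})$. Summing over $k\ge1$ yields
$$\sum_w\lambda(w)t^{|w|}=O(\varepsilon^{-1}\log\varepsilon^{-1}).$$
As $\sum_jj^2\rho^j<\infty$, Lemma 12(2) gives $E(t)=O(\varepsilon^{-1}\log\varepsilon^{-1})$. In particular, all series in (7) converge for $0\le t<\rho$.

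**Lower bound for $E$.** For $t$ close to $\rho$, let $k$ be the largest integer with $t^{2K+k}\ge\varepsilon$. Then $k\asymp\log\varepsilon^{-1}$. The sum of $t^{|w|}$ over the elements having $q_k$ as a middle factor is
$$UV\Big(\frac1\varepsilon-\frac1{\varepsilon+t^{2K+k}}\Big)\ge\frac{UV}{2\varepsilon}.$$
Lemma 12(3) gives $E(t)\ge kt^2UV/(2\varepsilon)$.

Together, the two bounds show that
$$E(t)\asymp\frac1{\rho-t}\log\frac1{\rho-t}\qquad(t\uparrow\rho).\tag{8}$$

Suppose $\mathcal S_{G,S}$ were algebraic. It would then have a convergent Puiseux expansion in $\rho-t$, valid as $t\uparrow\rho$. By (7), so would $E$. Hence $E(t)\sim C(\rho-t)^\alpha$ for some $C\ne0$ and $\alpha\in\mathbb Q$. This contradicts (8). ∎

## 5. Proof of Theorem 4

Put $s=b^{-1}ab$. In this section, lengths in $F(a,b)$ refer to $\{a,b,s\}^{\pm1}$.

**The Cayley graph.** The vertices $a^i$ and $a^ib$, for $i\in\mathbb Z$, span a ladder with an $a$-rail, an $s$-rail, and rungs labelled $b$. Its translates partition the edges of the Cayley graph. Every vertex lies on the $a$-rail of one ladder and on the $s$-rail of another. Deleting the $s$-edges leaves a tree and keeps each ladder connected, so the ladders are joined at vertices in a tree pattern.

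Thus each $w\in F(a,b)$ is uniquely a sequence of *crossings* of ladders. A crossing is $a^k$ or $s^k$ with $k\ne0$, or $a^kb$ or $b^{-1}a^k$ with $k\in\mathbb Z$. If one crossing ends on an $a$-rail, the next starts on an $s$-rail, and conversely. Lengths add.

Starting from a given rail, the crossings ending on the same rail have length series $\alpha=2t/(1-t)$. Those ending on the other rail have series $\beta=t(1+t)/(1-t)$. So the possibly empty sequences with a prescribed starting rail have series $1/(1-\alpha-\beta)=(1-t)/q$. The same holds for a prescribed ending rail. In particular,
$$W:=\sum_wt^{|w|}=\frac{2(1-t)}q-1=\frac{(1+t)^2}{q}.$$

**The fibres.** For $l\ge|w|$, let $H(w,l)$ be the greatest number of positive traversals of $s$-edges in a path of length at most $l$ from $1$ to $w$. Then
$$|wz^m|_S\le l\iff-H(w^{-1},l)\le m\le H(w,l).$$
So the ball of radius $l$ in $G$ has $\sum_{|w|\le l}(1+2H(w,l))$ elements.

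Write $k^+=\max(k,0)$. Let $H_0(w)$ be the sum of $k^+$ over the crossings of $w$ of the forms $s^k$, $a^kb$ and $b^{-1}a^k$. Form a list consisting of the exponents $k\ge2$ of the crossings $a^k$ of $w$, together with infinitely many $1$'s. We claim that $H(w,|w|+j)-H_0(w)$ is the sum of the $J=\lfloor j/2\rfloor$ largest entries of this list.

For the lower bound, start with a geodesic attaining $H_0(w)$. Each pair of extra letters allows us either to replace a crossing $a^k$ by $bs^kb^{-1}$, or to insert $ss^{-1}$.

For the upper bound, note that the edges of a path lying in one ladder form a path in that ladder. It joins the ends of the crossing, or is closed if the ladder is not crossed. Let $k$ be its displacement along the rails. Its length exceeds the minimum by an even number $2e$, and it makes at most $k^++e$ forward steps along the rails. If the crossing is $a^k$ and the path uses an $s$-edge, then it uses at least two rungs. In that case $e\ge1$, and there are at most $k^++e-1$ forward steps. The numbers $e$ sum to at most $J$, which proves the claim.

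Let $\nu_k(w)$ be the number of crossings $a^i$ of $w$ with $i\ge k$. The claim says that
$$H(w,|w|+j)=H_0(w)+J+\sum_{k\ge2}\min(J,\nu_k(w)).$$

**Summation.** We have
$$(1-t)\sum_{j\ge0}\min(\lfloor j/2\rfloor,\nu)\,t^j=\frac{t^2(1-t^{2\nu})}{1-t^2}.$$
Therefore
$$\mathcal S_{G,S}=W+2W_0+\frac{2t^2}{1-t^2}\Big(W+\sum_{k\ge2}(W-W_k)\Big),\tag{9}$$
where $W_0=\sum_wH_0(w)t^{|w|}$, and $W_k=\sum_wt^{|w|+2\nu_k(w)}$ for $k\ge2$. Marking one crossing gives
$$W_0=\Big(\frac{1-t}q\Big)^2\frac{t+2t^2}{(1-t)^2}=\frac{t+2t^2}{q^2}.$$

Splitting according to the starting rail gives $W_k=X_a+X_s-1$, where
$$X_a=1+\big(\alpha-(1+t)t^k\big)X_s+\beta X_a,\qquad X_s=1+\alpha X_a+\beta X_s.$$
Solving this system, using $1-\beta+\alpha=1+t$ and $1-\beta-\alpha=q/(1-t)$, we find
$$W-W_k=\frac{(1+t)(1-t)^2t^k}{q\,(q+2t^{k+1})}.$$
Substitution in (9) proves the formula.

**Poles.** The only zero of $q$ in the unit disc is $\rho=\sqrt5-2$. On each compact subset of the disc avoiding $\rho$, a tail of the sum over $k$ converges uniformly. So the formula continues $\mathcal S_{G,S}$ meromorphically to the disc with $\rho$ removed.

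For each $k\ge2$, the polynomial $q+2t^{k+1}$ is positive at $\rho$ and negative at $\frac12$. It therefore has a zero $t_k\in(\rho,\frac12)$. No other denominator in the formula vanishes at $t_k$, so the $t_k$ are distinct poles of $\mathcal S_{G,S}$. A D-finite function has only finitely many singularities. ∎
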